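\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ct}{\mathfrak{t}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Action-angle variables and asymptotic abelianization in classical massless $QCD_{2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Classical massless $QCD_{2}$ is studied in the gauge $A_{-}=0$, for any compact semisimple gauge group and any quark representation. For generic data of finite charge, we map the chiral theory explicitly onto the abelian theory of the maximal torus. The map extends the $SU(2)$ correspondence with curves to all groups, and on color singlets it is canonical and gives a complete set of action-angle variables. It is also the wave operator: solutions become abelian at early and late times, and the scattering map is the identity. For $SU(N)$ with one flavor we find the asymptotic form of every solution, level crossings included. Finally we prove asymptotic completeness, without any smallness assumption, for the theory with both chiralities.
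\end{abstract}

\maketitle

1) Two dimensional $QCD$ has been a testing ground for nonperturbative methods since 't~Hooft's work~\cite{tHooft}. The proposal that the massless theory is integrable~\cite{Abdalla} was followed by numerical evidence that its mesons decay~\cite{KS}. This led de Mello Koch and Rodrigues~\cite{MR1} to examine the classical theory with a single chirality. They found a Lax equation with infinitely many conserved charges. For $SU(2)$ they identified its solutions with curves whose curvature is fixed and whose torsion grows linearly in time. A sequel~\cite{MR2} added an $r$ matrix for the local charges, a zero curvature condition, B\"acklund transformations and an inverse scattering treatment. Holonomy charges in involution were recently constructed for classical two dimensional gauge theories with matter~\cite{FLM}.

An infinite set of commuting charges need not be complete. To our knowledge, neither a complete set nor the conjugate angles have been given for this model, and the late time behavior of a general solution has not been found. For the abelian Maxwell-Dirac system more is known: solutions do not become free~\cite{GC}, and the massless equations can be integrated explicitly~\cite{Huh}.

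In this letter we settle these questions by showing that the chiral theory is an abelian theory in different variables. The change of variables is constructed in section 3 for every compact semisimple group and every representation, and is shown to be canonical in section 4. In section 5 we prove that the original fields converge to the abelian ones as $x^{+}\to\pm\infty$. These results hold on a dense $G_{\delta}$ set of data, and the restriction cannot be dropped. For the model of~\cite{MR1}, section 6 gives the asymptotic form of all solutions. In section 7 we restore the second chirality and show that the full massless theory scatters to the chiral one.

Several of our tools are borrowed. Diagonalizing the electric field is an old idea~\cite{GJ}, and the frame we use is the parallel frame of Hasimoto~\cite{Has} and of Terng and Thorbergsson~\cite{TT}. For one flavor our actions are a continuum analogue of the bending Hamiltonians of polygons~\cite{KM,FM}. The estimate in section 5 is Kato's adiabatic argument~\cite{Kato}, with $x^{-}$ in the role of time.

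\bigskip

2) Let $G\subset SU(n)$ be a compact connected semisimple group acting on the quark field $\psi\in\mathbb{C}^{n}$, where $n$ counts both colors and flavors. As in~\cite{MR1,MR2}, the fields commute. Let $\g$ be the space of Hermitian generators, with an invariant inner product, and define the current $J(\psi)\in\g$ by $\ip{J(\psi)}{\xi}=\psi^{\dagger}\xi\psi$ for all $\xi\in\g$. For one flavor of $SU(N)$, $J(\psi)=\psi\psi^{\dagger}-|\psi|^{2}/N$. For matrices, $|\cdot|$ is the operator norm.

We put $t=\sqrt{2}g^{2}x^{+}$ and $x=x^{-}$, and denote $\partial_{x}$ by a prime. In the gauge $A_{-}=0$ the equations of motion are\footnote{Our $\sigma$ is half that of~\cite{MR1}. The opposite sign in Gauss' law is obtained from $t\to-t$, $\sigma\to-\sigma$.}
\begin{equation}
i\partial_{t}\psi=\sigma\psi,\qquad E=\sigma',\qquad E'=J(\psi).
\label{eom}
\end{equation}
Since $\partial_{t}J=-i[\sigma,J]$, the combination $\partial_{t}E+i[\sigma,E]$ does not depend on $x$:
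\begin{equation}
\partial_{t}E+i[\sigma,E]=-K(t).
\label{lax}
\end{equation}
The Lax equation of~\cite{MR1} is the case $K=0$, obtained there by discarding a boundary term. This term has a physical meaning. Equation (\ref{lax}) is the Yang-Mills equation that results from varying $A_{-}$. The massless quark $\phi$ of the other chirality obeys $\phi'=0$, and after a rescaling $K=\pm J(\phi(t))$; the sign will play no role. Thus $K=0$ is the chiral theory, while the full massless theory has a prescribed $K\in L^{1}(\mathbb{R})$.

The remaining $t$ dependent gauge freedom is used to set $\sigma(t,0)=0$. With $e=E(t,0)$, the state is a point $z=(\psi,e)$ of $\mathcal{P}=L^{2}(\mathbb{R},\mathbb{C}^{n})\oplus\g$, and
\begin{equation}
E_{z}(x)=e+\int_{0}^{x}J(\psi(y))\,dy,\qquad \sigma(x)=\int_{0}^{x}E_{z}(y)\,dy,\qquad \partial_{t}e=-K .
\label{state}
\end{equation}
The field $E_{z}$ is absolutely continuous, has limits at $\pm\infty$, and depends continuously on $z$ in the supremum norm. We call $z$ a singlet if $E_{z}(\pm\infty)=0$.

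On any interval $[-R,R]$, equations (\ref{eom}) and (\ref{state}) form a closed ordinary differential equation in $L^{2}(-R,R)$ with a polynomial right hand side. It conserves $|\psi(t,x)|$ for almost every $x$. Hence every $z(0)=(\psi_{0},e_{0})$ has a unique global solution. Here and below, pointwise conservation of $|\psi|$ controls the region $|x|>R$, so that convergence in every $L^{2}(-R,R)$ implies convergence in $L^{2}(\mathbb{R})$.

Define $U(t,x)\in G$ by $i\partial_{t}U=\sigma U$ and $U(0,x)=1$. Then $\psi=U\psi_{0}$ and $U(t,0)=1$. For $\tilde{E}=U^{-1}EU$, differentiation and (\ref{lax}) give
\begin{equation}
\partial_{t}\tilde{E}=-U^{-1}KU,\qquad \partial_{t}\big(iU^{-1}U'\big)=\tilde{E}.
\label{tilde}
\end{equation}
Until section 7 we take $K=0$. Then $\tilde{E}$ equals the initial field $E_{0}$, and
\begin{equation}
iU'=t\,UE_{0}(x),\qquad \psi=U\psi_{0},\qquad E=UE_{0}U^{-1},\qquad \sigma=i\partial_{t}U\,U^{-1}.
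\label{linear}
\end{equation}
This is the zero curvature condition of~\cite{MR2} combined with Sym's formula~\cite{Sym}, and we claim no novelty for it. We write $\Phi_{t}$ for this chiral flow on $\mathcal{P}$, and $U_{z}$ for the solution of the linear equation in (\ref{linear}) with $E_{0}=E_{z}$.

\bigskip

3) Choose a basis $\epsilon_{1},\dots,\epsilon_{n}$ in which a maximal torus $T$ is diagonal. Let $\ct\subset\g$ be its Cartan subalgebra, $\mathcal{C}\subset\ct$ an open Weyl chamber, and $w_{j}\in\ct$ the weights, so that $\lambda\epsilon_{j}=\ip{w_{j}}{\lambda}\epsilon_{j}$ for $\lambda\in\ct$. We decompose $J=J_{\ct}+\sum_{\alpha}J_{\alpha}$ over the roots, with $[\lambda,J_{\alpha}]=\alpha(\lambda)J_{\alpha}$.

We call $z$ \emph{regular} if $E_{z}(x)$ is conjugate to an element of $\mathcal{C}$ for every $x\in\mathbb{R}$. For $SU(N)$ this says that the $N$ color eigenvalues of $E_{z}(x)$ are distinct. No condition is imposed at infinity, so singlets can be regular. After a global color rotation we may assume that $e\in\mathcal{C}$.

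The elements conjugate to $\mathcal{C}$ form a manifold diffeomorphic to $G/T\times\mathcal{C}$. For regular $z$ we can therefore write $E=V\lambda V^{-1}$, with $V(x)\in G$ and $\lambda(x)\in\mathcal{C}$ locally absolutely continuous. The freedom to multiply $V$ by a $T$ valued function is fixed by requiring that $V(0)=1$ and that $q=-V^{-1}V'$ have no Cartan component. We define
\begin{equation}
\chi=V^{-1}\psi .
\label{chi}
\end{equation}
Conjugating Gauss' law by $V$ gives $\lambda'+[\lambda,q]=J(\chi)$. Its Cartan and root components are
\begin{equation}
\lambda'=J_{\ct}(\chi)=\sum_{j}|\chi_{j}|^{2}w_{j},\qquad
V'=-Vq,\qquad q=\sum_{\alpha}q_{\alpha},\qquad q_{\alpha}=\frac{J_{\alpha}(\chi)}{\alpha(\lambda)} .
\label{frame}
\end{equation}
The first equation is Gauss' law for the gauge group $T$, with $\lambda(0)=e$.

These steps can be reversed. Let $\mathcal{A}$ be the set of $(\chi,e)\in L^{2}\oplus\ct$ for which $\lambda(x)=e+\int_{0}^{x}J_{\ct}(\chi)$ lies in $\mathcal{C}$ for all $x$. Given such a pair, $q$ is locally integrable and $iq\in\g$, so (\ref{frame}) determines $V$. Then $\psi=V\chi$ satisfies $(V\lambda V^{-1})'=J(\psi)$, and $(\psi,e)$ is regular. In the original variables the equation for $V$ reads
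\begin{equation}
V'=-\big[(\operatorname{ad}E)^{-1}J(\psi)\big]V,
\label{frame2}
\end{equation}
where the inverse is taken to vanish on the kernel of $\operatorname{ad}E$. On compact intervals, the coefficients of the linear equations (\ref{frame}) and (\ref{frame2}) depend smoothly, in $L^{1}$, on $(\chi,e)$ and $(\psi,e)$ respectively. Since $V$ is unitary, both directions of the map are continuous in $L^{2}(\mathbb{R})$.

To find the time dependence, put $\Lambda(x)=\int_{0}^{x}\lambda$ and consider
\begin{equation}
V(t,x)=U(t,x)\,V(x)\,e^{it\Lambda(x)} .
\label{Vt}
\end{equation}
By (\ref{linear}), this matrix diagonalizes $E(t,x)$ with the same $\lambda(x)$. It equals $1$ at $x=0$, and $-V(t,x)^{-1}V'(t,x)=e^{-it\Lambda}qe^{it\Lambda}$ has no Cartan component. It is therefore the frame at time $t$, and
\begin{equation}
\chi(t,x)=e^{-it\Lambda(x)}\chi(0,x),\qquad q_{\alpha}(t,x)=e^{-it\alpha(\Lambda(x))}q_{\alpha}(0,x).
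\label{abelian}
\end{equation}
The first formula is the general solution of the abelian equations $i\partial_{t}\chi=\Lambda\chi$, $\Lambda''=J_{\ct}(\chi)$.

The second formula describes the motion of the curve $x\mapsto\sigma(t,x)$ in $\g$. For $SU(2)$, write $\sigma=\frac{1}{2}\vec{f}\cdot\vec{\tau}$ with Pauli matrices $\tau_{k}$. Then $s=\alpha(\Lambda)$ is the arclength of $\vec{f}$, and $q_{\alpha}dx/ds$ is Hasimoto's variable, whose modulus is proportional to the curvature and whose phase is minus the integrated torsion. The curvature is thus conserved and the torsion is shifted by $t$, which is the result of~\cite{MR1}. For a general group there is one such pair for each positive root.

We now show that regular data are generic. The data that are regular on $[-R,R]$ form an open set, so by Baire's theorem it suffices to show that this set is dense. The elements of $\g$ not conjugate to $\mathcal{C}$ are covered by the images of $G/Z_{\alpha}\times\ker\alpha$, where $Z_{\alpha}$ is the centralizer of $\ker\alpha$. These manifolds have dimension $\dim\g-3$. The curve $E_{z}$ is rectifiable, so the set of $c\in\g$ for which $E_{z}+c$ meets one of the images is a locally Lipschitz image of manifolds of dimension $\dim\g-2$. It has measure zero. An arbitrarily small shift of $e$ therefore makes $z$ regular.

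To stay among singlets we must also adjust the tails. The convex cone generated by $J(\mathbb{C}^{n})$ is all of $\g$. Otherwise some $\xi\neq0$ in $\g$ would satisfy $v^{\dagger}\xi v\geq0$ for all $v$, which is impossible for a traceless Hermitian matrix. Expanding in a basis, any charge $Q\in\g$ is then carried by a step function, supported on a given half line, with squared norm at most a constant times $|Q|$. Given a singlet, choose $R'>R$ such that $\psi$ is small in $L^{2}(|x|>R')$, and make a small shift $c$ as above. The values $E_{z}(\pm R')+c$ are small. Replacing the two tails by small step functions that cancel these values gives a nearby singlet which is regular on $[-R,R]$. We have proved:

\medskip
\noindent{\bf (A)} \emph{Regular data form a dense $G_{\delta}$ subset of $\mathcal{P}$, and also of the set of singlets. The map $(\psi,e)\mapsto(\chi,e)$ is a homeomorphism from the regular data with $e\in\mathcal{C}$ onto $\mathcal{A}$. It carries the chiral flow to the abelian flow (\ref{abelian}), and singlets to the pairs with $\lambda(\pm\infty)=0$.}

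\bigskip

4) The symplectic form of the quark field is $\omega=d\Theta$, with $\Theta=\operatorname{Re}\int i\psi^{\dagger}d\psi\,dx$, where $d$ is the exterior derivative on the space of data. Substituting $\psi=V\chi$ and using Gauss' law,
\begin{equation}
i\psi^{\dagger}d\psi=i\chi^{\dagger}d\chi+\ip{E'}{i\,dV\,V^{-1}} .
\label{oneform}
\end{equation}
From $V^{-1}V'=-q$ we have
\begin{equation}
(dV\,V^{-1})'=-V\,dq\,V^{-1}.
\label{dV}
\end{equation}
Consequently $\ip{E}{(i\,dV\,V^{-1})'}=-\ip{\lambda}{i\,dq}=0$, because $q$ has no Cartan component. The last term in (\ref{oneform}) is therefore a total derivative. On any finite interval we obtain the exact identity
\begin{equation}
\omega_{[a,b]}(\psi)=\omega_{[a,b]}(\chi)+d\vartheta_{b}-d\vartheta_{a},\qquad
\vartheta_{x}=\ip{\lambda(x)}{iV(x)^{-1}dV(x)} .
\label{twoform}
\end{equation}

Consider now a regular singlet. Its tangent vectors are the variations with $\delta E(\pm\infty)=0$. Global color rotations are null directions of $\omega$ on these, so we may keep $e\in\mathcal{C}$. Call a variation \emph{local} if $\delta\chi$ and $\delta\lambda$ have compact support. Let $\delta_{2}$ be local and $\delta_{1}$ any tangent vector.

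For large $\pm x$ we have $\delta_{2}q=0$, so (\ref{dV}) gives $\delta_{2}V=-i\xi_{\pm}V$ with constant $\xi_{\pm}\in\g$. The one-form $\vartheta_{x}$ is invariant under left multiplication of $V(x)$, and its value on the generator $-i\xi V$ is $\ip{E(x)}{\xi}$. Cartan's formula then gives
\begin{equation}
d\vartheta_{x}(\delta_{1},\delta_{2})=\ip{\delta_{1}E(x)}{\xi_{\pm}}\longrightarrow0\qquad(x\to\pm\infty).
\end{equation}
The boundary terms in (\ref{twoform}) disappear, and
\begin{equation}
\omega(\delta_{1}\psi,\delta_{2}\psi)=\omega(\delta_{1}\chi,\delta_{2}\chi).
\label{canonical}
\end{equation}

For a bounded real function $f$ of compact support, let
\begin{equation}
\mathcal{I}_{j}(f)=\int f(x)\,|\chi_{j}(x)|^{2}\,dx .
\end{equation}
The flow $\chi_{j}\to e^{-isf}\chi_{j}$, with the other components fixed, leaves $\lambda$ unchanged. It therefore preserves the regular singlets, and its generator $X$ is local. By (\ref{canonical}), $\omega(\delta,X)=\delta\mathcal{I}_{j}(f)$ for every tangent vector $\delta$. Thus $X$ is the Hamiltonian vector field of $\mathcal{I}_{j}(f)$ for the original symplectic form. Since $X$ preserves every $\mathcal{I}_{k}(\tilde{f})$, these functionals Poisson commute. Finally, the $|\chi_{j}|^{2}$ determine $\lambda=\int_{-\infty}^{x}J_{\ct}(\chi)$. By (A), two regular singlets with the same $|\chi_{j}|^{2}$ differ only in the phases of the $\chi_{j}$. Hence:

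\medskip
\noindent{\bf (B)} \emph{On regular singlets, $\psi\mapsto\chi$ is canonical in the sense of (\ref{canonical}). The $|\chi_{j}(x)|^{2}$ are a complete set of commuting actions. The conjugate angles $\arg\chi_{j}(x)$, taken modulo constant $T$ rotations, move linearly with frequencies $-\ip{w_{j}}{\Lambda(x)}$ that depend only on the actions.}
\medskip

For one flavor of $SU(N)$, equation (\ref{frame}) reads $|\chi_{j}|^{2}=\lambda_{j}'+|\psi|^{2}/N$, where the $\lambda_{j}$ are the eigenvalues of $E$. These are determined by the traces $\Tr E^{k}$, and $|\psi|^{2}$ is determined by $\Tr J^{2}$. The two families of charges found in~\cite{MR1} are thus together equivalent to the actions, which proves that they are complete.

\bigskip

5) The field $\chi$ was defined by a nonlocal change of variables. We now show that it is also the profile which $\psi$ itself approaches. We need an adiabatic estimate that assumes no smoothness.

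Let $v(x)$ be a locally absolutely continuous vector on an open interval $D$, and let $\ell(x)$ be real and continuous. Suppose that
\begin{equation}
E_{0}v=\ell v,\qquad v'=(E_{0}-\ell)h,\qquad h\in L^{1}_{\rm loc}(D).
\label{hyp}
\end{equation}
We claim that for any $x_{0}\in D$,
\begin{equation}
e^{it\int_{x_{0}}^{x}\ell}\,U(t,x)v(x)-U(t,x_{0})v(x_{0})\longrightarrow0\qquad(t\to\pm\infty),
\label{adiabatic}
\end{equation}
uniformly on compact subsets of $D$. Indeed, the unitary matrix $M=e^{it\int_{x_{0}}^{x}\ell}U$ obeys $M'=-itM(E_{0}-\ell)$. Hence $M'v=0$, and the left hand side of (\ref{adiabatic}) equals $\int_{x_{0}}^{x}M(E_{0}-\ell)h$. For any smooth $h_{1}$ this is
\begin{equation}
\frac{i}{t}\Big(\big[Mh_{1}\big]_{x_{0}}^{x}-\int_{x_{0}}^{x}Mh_{1}'\Big)+\int_{x_{0}}^{x}M(E_{0}-\ell)(h-h_{1}).
\end{equation}
The first term is $O(1/t)$. The second is made small, uniformly in $t$, by choosing $h_{1}$ close to $h$ in $L^{1}$. This proves the claim.

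For regular data, take $D=\mathbb{R}$, $x_{0}=0$, $v=V\epsilon_{j}$ and $\ell=\ip{w_{j}}{\lambda}$. Since $(\lambda-\ell)J_{\alpha}\epsilon_{j}=\alpha(\lambda)J_{\alpha}\epsilon_{j}$, equation (\ref{frame}) shows that (\ref{hyp}) holds with
\begin{equation}
h=-V\sum_{\alpha}\frac{J_{\alpha}(\chi)\,\epsilon_{j}}{\alpha(\lambda)^{2}} .
\end{equation}
Equation (\ref{adiabatic}) then says that the $j$th column of the frame (\ref{Vt}) tends to $\epsilon_{j}$. So $V(t,x)\to1$, locally uniformly in $x$. As $\psi(t)=V(t)e^{-it\Lambda}\chi$ and $E(t)=V(t)\lambda V(t)^{-1}$, dominated convergence gives:

\medskip
\noindent{\bf (C)} \emph{For regular data with $e\in\mathcal{C}$, both as $t\to+\infty$ and as $t\to-\infty$,
\begin{equation}
\big\|\psi(t)-e^{-it\Lambda}\chi\big\|_{L^{2}}\to0,\qquad E(t,x)\to\lambda(x)\ \ \hbox{locally uniformly}.
\label{asymptotic}
\end{equation}
Every abelian solution with data in $\mathcal{A}$ is the limit of exactly one regular solution. The incoming and outgoing abelian solutions coincide, so the scattering map is the identity.}
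\medskip

The last two statements follow from (A), once we note that the abelian limit is unique. Two abelian solutions with the same $e$ whose difference tends to zero have the same $|\chi_{j}|$, hence the same $\Lambda$, hence the same $\chi$.

Regularity cannot be omitted from (C). For $SU(2)$ with one flavor, $J$ maps onto $\g$, so we may take $E_{0}=\rho(x)\tau_{3}$ for $x<0$ and $E_{0}=\rho(x)\tau_{1}$ for $x>0$. Here $\rho$ is smooth with compact support, vanishes at $0$, and is not identically zero on either half line. Then $U=\exp(-it\int_{0}^{x}E_{0})$ and $E(t,x)=E_{0}(x)$ for all $t$. This field never approaches a single Cartan subalgebra.

\bigskip

6) For one flavor of $SU(N)$ we can treat all data. Let $\lambda_{1}\geq\dots\geq\lambda_{N}$ be the eigenvalues of $E_{0}(x)$. They may coincide on a complicated set, even one of positive measure. We first show that the quark field avoids the degenerate eigenspaces.

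Let $x$ be a point where $E_{0}'$ exists and equals $\psi_{0}\psi_{0}^{\dagger}-|\psi_{0}|^{2}/N$. Suppose that $\lambda_{j}=\dots=\lambda_{k}$, with $k>j$, is a maximal group of equal eigenvalues there, and let $P$ project onto its eigenspace. By first order perturbation theory~\cite{KatoBook}, the right derivatives of $\lambda_{j},\dots,\lambda_{k}$ are the ordered eigenvalues of $PE_{0}'P$ on the range of $P$. The largest exceeds all the others by $|P\psi_{0}|^{2}$. If $P\psi_{0}(x)\neq0$, it follows that $\lambda_{j}>\lambda_{j+1}$ on some interval $(x,x+\varepsilon)$. Then $x$ is a point of the set $\{\lambda_{j}=\lambda_{j+1}\}$ that is isolated from the right, and a subset of $\mathbb{R}$ has only countably many such points. For almost every $x$, therefore, $\psi_{0}(x)$ is a combination of eigenvectors with simple eigenvalues.

Define a \emph{channel} $\nu=(j,D)$ to be an index $j$ together with a connected component $D$ of the open set on which $\lambda_{j}$ is simple. For each channel choose a point $x_{\nu}\in D$, and a locally absolutely continuous unit eigenvector $v_{\nu}(x)$ on $D$ with $v_{\nu}^{\dagger}v_{\nu}'=0$. Put
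\begin{equation}
\chi_{\nu}=v_{\nu}^{\dagger}\psi_{0},\qquad \Lambda_{\nu}(x)=\int_{x_{\nu}}^{x}\lambda_{j},\qquad n_{\nu}(t)=U(t,x_{\nu})v_{\nu}(x_{\nu}),
\end{equation}
with $\chi_{\nu}=0$ outside $D$. We have just shown that $\psi(t)=\sum_{\nu}\chi_{\nu}Uv_{\nu}$ almost everywhere, with at most $N$ terms at each point. Since $v_{\nu}'$ is orthogonal to the kernel of $E_{0}-\lambda_{j}$, condition (\ref{hyp}) holds in every channel. We apply (\ref{adiabatic}) to each term. The total error is bounded by $2\sqrt{N}|\psi_{0}(x)|$, so dominated convergence gives:

\medskip
\noindent{\bf (D)} \emph{For $SU(N)$ with one flavor and for every $z\in\mathcal{P}$,
\begin{equation}
\Big\|\psi(t)-\sum_{\nu}e^{-it\Lambda_{\nu}}\chi_{\nu}\,n_{\nu}(t)\Big\|_{L^{2}}\to0\qquad(t\to\pm\infty).
\label{channels}
\end{equation}
Each channel is an abelian wave times a unit color vector $n_{\nu}(t)$ that does not depend on $x$.}
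\medskip

The limiting momentum distribution can also be computed. With $p=-i\partial_{x}$, equation (\ref{linear}) gives $U^{-1}(-p/t)U=E_{0}-p/t$. These operators converge to the bounded operator $E_{0}$ on the common core $H^{1}$, and hence in the strong resolvent sense~\cite{RS}. For bounded continuous $F$ it follows that
\begin{equation}
\big(\psi(t),F(-p/t)\psi(t)\big)\longrightarrow\int\psi_{0}^{\dagger}F(E_{0})\psi_{0}\,dx=\frac{1}{N}\int|\psi_{0}|^{2}\,\Tr F(E_{0})\,dx .
\label{momentum}
\end{equation}
The limit holds for any group. The equality holds for one flavor singlets, because $\psi_{0}\psi_{0}^{\dagger}=E_{0}'+|\psi_{0}|^{2}/N$ and $\Tr F(E_{0})E_{0}'$ is a total derivative. Now $J(\psi_{0})=E_{0}'$ vanishes almost everywhere on the set where $E_{0}=0$, and so does $\psi_{0}$. Every nonzero singlet therefore sends a finite fraction of its quark number to momenta of order $|t|$. In particular there is no stationary classical baryon in this model.

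\bigskip

7) We now restore the second chirality. Assume first that $\int(1+|t|)|K|\,dt<\infty$, which holds if $(1+|t|)^{1/2}\phi\in L^{2}$. There is no restriction on the size of either quark field. By (\ref{tilde}), $\tilde{E}(t,x)$ has limits $\tilde{E}_{\pm}(x)$ as $t\to\pm\infty$, uniformly in $x$. Integrating (\ref{tilde}) by parts in time,
\begin{equation}
iU^{-1}U'=t\tilde{E}+B,\qquad B(t,x)=\int_{0}^{t}s\,(U^{-1}KU)(s,x)\,ds ,
\label{B}
\end{equation}
and $B$ also has uniform limits $B_{\pm}$.

Define $W(t,x)\in G$ by $iW^{-1}W'=B$ and $W(t,0)=1$, and put $\hat{U}=UW^{-1}$. Equation (\ref{B}) becomes $i\hat{U}'=tE\hat{U}$. This says that $\hat{U}^{-1}$ solves the linear problem (\ref{linear}) for the state $z(t)$ and the time $-t$. Consequently
\begin{equation}
\zeta(t):=\Phi_{-t}z(t)=\big(W\psi_{0},\,e(t)\big),\qquad E_{\zeta(t)}=W\tilde{E}W^{-1},\qquad \hat{U}(t,x)=U_{\zeta(t)}(t,x).
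\label{zeta}
\end{equation}
As $t\to\pm\infty$, $W$ converges locally uniformly to a limit $W_{\pm}$. Hence $\zeta(t)$ converges in $\mathcal{P}$ to $z_{\pm}=(W_{\pm}\psi_{0},e(\pm\infty))$, and $E_{z_{\pm}}=W_{\pm}\tilde{E}_{\pm}W_{\pm}^{-1}$.

The quark field of the chiral solution $\Phi_{t}z_{\pm}$ is $Y\psi_{0}$, where $Y=U_{z_{\pm}}W_{\pm}$ satisfies $iY^{-1}Y'=t\tilde{E}_{\pm}+B_{\pm}$ and $Y(t,0)=1$. Comparing with (\ref{B}), for $\pm t>0$ we find
\begin{equation}
iU^{-1}U'-iY^{-1}Y'=\int_{t}^{\pm\infty}(t-s)\,U^{-1}KU\,ds,\qquad
|U-Y|\leq|x|\int_{|s|>|t|}|s|\,|K(s)|\,ds .
\end{equation}
The bound tends to zero, so $z(t)-\Phi_{t}z_{\pm}\to0$ in $\mathcal{P}$.

It remains to show that every chiral solution arises in this way. Differentiating the definition of $W$ gives $(i\partial_{t}W\,W^{-1})'=W(\partial_{t}B)W^{-1}=t\hat{U}^{-1}K\hat{U}$. By (\ref{zeta}), $\zeta=(\eta,e)$ therefore obeys the closed equation
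\begin{equation}
i\partial_{t}\eta(x)=t\Big(\int_{0}^{x}U_{\zeta}(t,y)^{-1}K(t)\,U_{\zeta}(t,y)\,dy\Big)\eta(x),\qquad \partial_{t}e=-K .
\label{interaction}
\end{equation}
On $[-R,R]$ we have $|U_{\zeta_{1}}-U_{\zeta_{2}}|\leq|t|R\sup|E_{\zeta_{1}}-E_{\zeta_{2}}|$. On bounded subsets of $L^{2}(-R,R)\oplus\g$, the right hand side of (\ref{interaction}) and its Lipschitz constant are thus at most a constant times $(1+t^{2})|K(t)|$.

Suppose that this function is integrable. Solutions of (\ref{interaction}) stay bounded, since $|\eta(x)|$ is conserved and $K\in L^{1}$. By Picard iteration and Gronwall's inequality, the equation can then be solved uniquely from any initial time in $[-\infty,\infty]$, with continuous dependence on the data. Solving from $\pm\infty$ back to $t=0$ inverts the map $z(0)\mapsto z_{\pm}$. We have proved:

\medskip
\noindent{\bf (E)} \emph{If $\int(1+|t|)|K|\,dt<\infty$, then for every solution of the full massless theory the limits $z_{\pm}=\lim_{t\to\pm\infty}\Phi_{-t}z(t)$ exist, and $z(t)-\Phi_{t}z_{\pm}\to0$ in $\mathcal{P}$. If $\int(1+t^{2})|K|\,dt<\infty$, the maps $z(0)\mapsto z_{\pm}$ are homeomorphisms of $\mathcal{P}$.}
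\medskip

The same statement holds for $\phi$, with $x^{+}$ and $x^{-}$ interchanged and the moment conditions placed on $\psi$. For one flavor of $SU(N)$, (D) and (E) show that every solution with a finite first moment of $K$ has the asymptotic form (\ref{channels}). For a general group, fix $K$ with a finite second moment. By (A) and (E), both $z_{+}$ and $z_{-}$ are regular for a dense $G_{\delta}$ set of data. By (C), the quark field then converges in each time direction to an abelian solution, up to a constant color rotation.

This remains generic among the solutions whose field vanishes at spatial infinity. Since $|E(t,x)|\to|E_{z_{\pm}}(x)|$ uniformly in $x$, these form the closed set $E_{z_{+}}(-\infty)=E_{z_{-}}(+\infty)=0$. As in section 3, perturb $z_{+}$ so that it is regular on $[-R,R]$ and still has $E_{z_{+}}(-\infty)=0$. The resulting small value of $E_{z_{-}}(+\infty)$ is cancelled by replacing a tail $x>R'>R$ of $z_{-}$. This does not disturb $z_{+}$ on $x\leq R'$, because (\ref{interaction}) is closed on that half line. The same argument applies to $z_{-}$, and Baire's theorem concludes.

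In contrast with (C), the scattering is now nontrivial. Replace $K(t)$ by $\varepsilon^{-1}K(t/\varepsilon)$. Then $B=O(\varepsilon)$, so as $\varepsilon\to0$ the collision leaves $\psi$ unchanged and shifts $E$ by $-\int K\,dt$. For $SU(2)$, let the incoming $J$ and $E$ point along $\tau_{3}$, with $E$ large, and let $\int K\,dt\neq0$ point along $\tau_{1}$. The quark wave enters in one eigenstate of $E$ and leaves in a superposition of both. The actions in (B) are thus exactly conserved by one chirality alone, and are changed by collisions with the other.

All of these results are classical and concern massless quarks on the line. We make no claim about the quantum theory, where the anomaly modifies (\ref{lax})~\cite{Abdalla,MR1}.

\end{document}
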